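\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\Dp{D_{\perp}}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Israel--Stewart shock profiles]{Large-amplitude shock profiles of the Israel--Stewart equations: structure and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study plane shock waves in the Israel--Stewart theory of viscous relativistic fluids. For the conformal fluid used to model the quark--gluon plasma, we prove that every smooth causal shock profile is spectrally and nonlinearly orbitally stable under plane-symmetric perturbations, with no smallness assumption on its amplitude. The result holds for a range of transport coefficients that contains the values given by kinetic theory. It also holds for the limiting model whose signals travel at the speed of light, where shocks of arbitrary strength have smooth profiles. To our knowledge, these are the first stability results for large shock profiles in a causal theory of relativistic dissipation. The proof resolves the antiderivative of the energy--momentum perturbation in the rest frame of the fluid and integrates the relaxation law along the flow. This gives a symmetric hyperbolic system, for which we construct a decreasing weighted energy. For a general barotropic fluid the same construction reduces stability to the positivity of an explicit $2\times2$ matrix.
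\end{abstract}
\maketitle

\section{Introduction}

The relativistic Navier--Stokes equations of Eckart and Landau are acausal, and their equilibria are unstable \cite{HL85}. Following M\"uller \cite{Muller}, Israel and Stewart \cite{IS} developed a theory in which the viscous stress relaxes to its Navier--Stokes value in a finite time. For a conformal fluid without conserved charge, a standard form of this theory is (cf. \cite{BRSSS,DNMR}; terms that are quadratic in the stress or involve the vorticity are omitted)
\begin{equation}\label{IS}
\begin{cases}
\partial_\mu T^{\mu\nu}=0,\qquad T^{\mu\nu}=(\rho+p)u^\mu u^\nu+pg^{\mu\nu}+\pi^{\mu\nu},\\[1mm]
\tau D\pi^{\langle\mu\nu\rangle}+\pi^{\mu\nu}=-2\eta\sigma^{\mu\nu}-\frac43\tau\theta\pi^{\mu\nu}-\tau_{\pi\pi}\pi^{\lambda\langle\mu}\sigma^{\nu\rangle}{}_{\lambda}.
\end{cases}
\end{equation}
Here $g={\rm diag}(-1,1,1,1)$, $\rho$ is the energy density, $p=\rho/3$ the pressure, $u$ the four-velocity and $\pi$ the shear stress. Further, $D=u^\mu\partial_\mu$, $\theta=\partial_\mu u^\mu$ and $\sigma^{\mu\nu}=\partial^{\langle\mu}u^{\nu\rangle}$, where the brackets denote the symmetric traceless part orthogonal to $u$. Scale invariance requires $\tau,\tau_{\pi\pi}\propto\rho^{-1/4}$ and $\eta\propto\rho^{3/4}$. The model therefore has two dimensionless constants,
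\[
\kappa=\frac{\eta}{\tau\rho},\qquad \delta=\frac43+\frac{\tau_{\pi\pi}}{3\tau}.
\]
Equilibria are causal when $0<\kappa\le\frac23$, which we always assume. Kinetic theory gives $(\kappa,\delta)=(\frac4{15},\frac{38}{21})$, see \cite{DNMR}. Many simulations take $\delta=\frac43$, with $\kappa=\frac4{15}$ or with the holographic value $\kappa=\frac{2}{3(2-\ln2)}\approx0.51$ of \cite{BRSSS}.

The linear stability of equilibria in Israel--Stewart theory goes back to \cite{HL83}. Nonlinear causality, local well-posedness and the breakdown of smooth solutions were studied in \cite{BDN,BDHNR,DHR}, and \cite{Disconzi} surveys the field. The structure of plane shocks was analysed by Olson and Hiscock \cite{OH}, who found that smooth profiles cease to exist once the upstream speed exceeds the largest characteristic speed; see also \cite{JP,Calzetta}. Viscous shocks have been computed and compared with kinetic theory in \cite{Bouras}. For the causal first-order theories, the existence of profiles was studied in \cite{FT,Freistuhler}.

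Much less is known about the stability of these profiles. The theory of relaxation shocks \cite{Liu,PZ,MZ09} and of hyperbolically regularized conservation laws \cite{Barlin} yields stability for sufficiently weak shocks. At large amplitude, Mascia and Zumbrun \cite{MZ02,MZ05} reduced nonlinear stability to a spectral condition. We are not aware of any causal relativistic model for which that condition has been proved beyond the weak regime. The difficulty is that a strong profile is only a few relaxation lengths wide, so none of the coefficients of the linearized equations varies slowly. Our aim is to settle the question for plane-symmetric solutions of \eqref{IS}.

Such solutions depend only on $(t,x)$ and have the form
\[
u=(\cosh\phi,\sinh\phi,0,0),\qquad \pi=\Pi\big(n\otimes n-\tfrac12e_2\otimes e_2-\tfrac12e_3\otimes e_3\big),
\]
where $n=(\sinh\phi,\cosh\phi,0,0)$. We write
\[
\beta=\tanh\phi,\quad \gamma=\cosh\phi,\quad P=p+\Pi,\quad w=\rho+P,\quad r=\Pi/w,
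\]
\[
D=\gamma(\partial_t+\beta\partial_x),\qquad \Dp=n^\mu\partial_\mu=\gamma(\beta\partial_t+\partial_x),
\]
so that $\theta=\Dp\phi$. The relaxation law becomes $\tau D\Pi+\Pi=-(\frac43\eta+\delta\tau\Pi)\theta$, and \eqref{IS} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
D\rho+w\Dp\phi=0,\\
wD\phi+\Dp P=0,\\
\tau(DP-C\,D\rho)+P-p(\rho)=0,
\end{cases}
\end{equation}
with
\begin{equation}\label{conf}
p=\frac\rho3,\quad \tau=\tau_0\rho^{-1/4},\quad C=C_0+\alpha r,\quad C_0:=\frac13+\kappa,\quad \alpha:=\delta-\kappa.
\end{equation}
Signals of \eqref{sys} travel at speed $\sqrt C$ relative to the fluid, and we call a solution \emph{causal} if $C\le1$ along it. We prove the following (see Theorem \ref{thm2}).
\begin{enumerate}
\item[(i)] If $\frac43\le\delta\le2$, every smooth causal shock profile is spectrally and nonlinearly stable. For the coefficients quoted above all smooth profiles are causal, so stability holds in the whole range of existence.
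\item[(ii)] If $\kappa=\delta=\frac23$, then $C\equiv1$. In this case every Lax shock of the relativistic Euler equations, however strong, has a smooth profile, and all these profiles are stable.
\end{enumerate}
Both statements follow from a criterion that is valid for arbitrary $p(\rho)$, $\tau(\rho,P)$ and $C(\rho,P)$ (see Theorem \ref{thm1}). In this generality \eqref{sys} also contains the barotropic models with bulk viscosity.

Antiderivatives were introduced into the stability theory of viscous shocks for systems by Matsumura and Nishihara \cite{MN} and by Goodman \cite{Goodman}. For their combination with weights that cancel the cross terms around a large steady state, see for instance \cite{CLW}. For the nonrelativistic isentropic gas, the restriction on the amplitude is removed by an effective velocity in Lagrangian coordinates \cite{VY,HH}. Our unknown $H$ below is a relativistic counterpart of the antiderivative of that velocity. The fluid \eqref{IS} carries no conserved mass, however, and we use the flow of energy to measure the displacement of fluid elements. This leaves relativistic remainders of the size of $r$, which we absorb by a weight adapted to the profile. For ultrarelativistic shocks the energy needs a further correction, proportional to the local Knudsen number.

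We consider plane-symmetric perturbations only. Transverse perturbations, fluids with charge diffusion, and the discontinuous profiles that lie beyond the critical speed are not treated.

In Section \ref{sec2} we compute the profiles and state the main results. The proofs of stability are given in Section \ref{sec3}.

\section{Shock profiles}\label{sec2}

We first let $p$, $\tau>0$ and $C$ be arbitrary smooth functions. We set $k=p'(\rho)$ and consider only states with $\rho,w>0$. From now on Greek indices take the values $0,1$. The first two equations of \eqref{sys} say that $T^{\mu\nu}=\rho u^\mu u^\nu+Pn^\mu n^\nu$ is divergence free. Its components $E=T^{00}$, $S=T^{01}$ and $G=T^{11}$ satisfy
\begin{equation}\label{ESG}
S=\gamma^2\beta w,\qquad P=G-S\beta,\qquad \rho=\frac S\beta-G,\qquad E=S\Big(\beta+\frac1\beta\Big)-G.
\end{equation}

We work in the rest frame of the shock, with the fluid moving to the right. A \emph{shock profile} is then a stationary $C^1$ solution with $\beta>0$ that tends to two different equilibria ($\Pi=0$) as $x\to\pm\infty$. The limits carry the subscripts $\pm$. Along a profile $S$ and $G$ are constant, and $D=\beta\Dp$ on functions of $x$. Hence
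\begin{equation}\label{prof}
D\rho=-w\theta,\qquad DP=-\beta^2w\theta,\qquad D\phi=\beta\theta,\qquad \theta=\gamma^3\beta',
\end{equation}
and \eqref{sys} reduces to the scalar equation
\begin{equation}\label{ode}
\tau(C-\beta^2)\gamma^3\beta'=-r.
\end{equation}
We call a profile \emph{regular} if $\beta'<0$, $\beta_+^2<k_+$, $\beta_-^2>k_-$, and
\[
0<k<C\le1,\qquad \beta^2<C\qquad\text{on the closure of its orbit.}
\]
By \eqref{ESG}, $d\Pi/d\beta=S(k/\beta^2-1)$. The end states of a regular profile are thus a nondegenerate repeller and a nondegenerate attractor of \eqref{ode}, and they are approached exponentially fast. Along a regular profile $r>0$. We shall use the local Knudsen number and a normalized derivative,
\begin{equation}\label{Kn}
N:=-\tau\theta=\frac{r}{C-\beta^2},\qquad \dot f:=\frac{Df}{\theta}=\beta(1-\beta^2)\frac{df}{d\beta}.
\end{equation}
For example, \eqref{prof} gives
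\begin{equation}\label{rdot}
\dot r=k+r-(1-r)\beta^2.
\end{equation}

In the conformal case the profiles can be found by quadrature. The threshold in the next statement is the one found in \cite{OH}.

\begin{proposition}\label{prop1}
Assume \eqref{conf} with $\delta\ge\kappa$, and let $\rho_->0$. A shock profile with upstream state $(\rho_-,\beta_-)$ exists if and only if $\frac13<\beta_-^2<C_0$. It is smooth and unique up to translation, and it satisfies
\begin{equation}\label{rform}
\beta_+=\frac1{3\beta_-},\qquad r=\frac{(\beta_--\beta)(\beta-\beta_+)}{1-\beta^2},\qquad \frac{\rho_+}{\rho_-}=\frac{9\beta_-^2-1}{3(1-\beta_-^2)}.
\end{equation}
It is regular if and only if it is causal.
\end{proposition}

\begin{proof}
By \eqref{ESG}, we have $\Pi=\frac43G-S(\beta+\frac1{3\beta})$ and $w=S(1-\beta^2)/\beta$. Since $\Pi$ vanishes at $\beta_\pm$, we get \eqref{rform}.

By \eqref{ode}, $\beta'$ cannot vanish where $r\ne0$, so $\beta$ stays between its two limits. Strictly between them $r>0$, and therefore $C-\beta^2\ne0$. Near the smaller limit we have $\beta^2<\frac13<C$. Thus $C-\beta^2>0$ and $\beta'<0$ between the limits, which gives $\frac13<\beta_-^2\le C_0$. If $\beta_-^2=C_0$, then $r/(C-\beta^2)$ has a positive limit as $\beta\uparrow\beta_-$. In that case $\beta$ reaches its maximum at a finite point with nonzero slope, which is impossible.

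Conversely, let $\frac13<\beta_-^2<C_0$. Then $C-\beta^2\ge C_0-\beta_-^2>0$ and $\rho\ge\rho_-$ on $[\beta_+,\beta_-]$, so \eqref{ode} has exactly one connecting orbit. This orbit has all the properties of a regular profile, except possibly $C\le1$.
\end{proof}

We next collect some bounds on these profiles.

\begin{lemma}\label{lem-prof}
The profiles of Proposition \ref{prop1} satisfy
\begin{equation}\label{b1}
r\le\frac{\beta-\frac13}{1+\beta}<\frac13,\qquad \dot r\le\min\Big\{\kappa,\frac14\Big\},\qquad \frac83r-4r^2<\frac{\kappa^2}{C_0},
\end{equation}
\begin{equation}\label{b2}
\Lambda:=\frac{C_0-\beta^2}{r}\ge\frac{2C_0(1-C_0)}{\kappa}.
\end{equation}
If $\delta\ge\frac43$, then $r<\frac16$ on every causal profile. If in addition $5\kappa+\delta\le4$, then every profile is causal.
\end{lemma}

\begin{proof}
Let $c_0=\sqrt{C_0}$, $\Sigma=\beta_-+\beta_+$ and $d=\beta_--\beta_+$. Both $\Sigma$ and $d$ increase with $\beta_-$. Hence $\Sigma<c_0+\frac1{3c_0}\le\frac43$ and $d<\kappa/c_0$, and so
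\begin{equation}\label{rup}
r(1-\beta^2)=\Sigma\beta-\beta^2-\tfrac13\le(c_0-\beta)\big(\beta-\tfrac1{3c_0}\big)\le(1-\beta)\big(\beta-\tfrac13\big).
\end{equation}
This proves the first bound in \eqref{b1}. Inserting that bound into \eqref{rdot}, we find
\[
\dot r\le\frac{4\beta(1-\beta)}{3(1+\beta)}\le\frac14,
\]
because $16\beta^2-13\beta+3>0$. The identity in \eqref{rup} can be written as $(\frac13+r)+(1-r)\beta^2=\Sigma\beta$. Together with \eqref{rdot} and $\Sigma^2=d^2+\frac43$, it gives
\[
\dot r^2=\beta^2\Big(d^2-\frac83r+4r^2\Big).
\]
Therefore $\frac83r-4r^2\le d^2<\kappa^2/C_0$ and $|\dot r|\le\beta d<\kappa$. This completes the proof of \eqref{b1}.

By \eqref{rup} again,
\[
\Lambda\ge\frac{c_0+\beta}{\beta-\frac1{3c_0}}\,(1-\beta^2).
\]
Both factors decrease in $\beta$, and their values at $\beta=c_0$ give \eqref{b2}.

Now let $\delta\ge\frac43$ and suppose that $r=\frac16$ at some point. Then \eqref{b1} gives $\kappa^2/C_0>\frac13$. The quotient $\kappa^2/C_0$ increases with $\kappa$ and equals $\frac{64}{195}$ at $\kappa=\frac8{15}$, so $\kappa>\frac8{15}$. Consequently $5\kappa+\delta>4$, and at that point $C=\frac13+\frac16(5\kappa+\delta)>1$. Since $r\to0$ at infinity, it follows that $r<\frac16$ whenever the profile is causal or $5\kappa+\delta\le4$. In the latter case $C\le\frac13+\frac16(5\kappa+\delta)\le1$.
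\end{proof}

We now turn to stability. Write $U=(\rho,P,\phi)$. A profile $\bar U$ is \emph{spectrally stable} if the linearization of \eqref{sys} about $\bar U$ has no nonzero solution $e^{\lambda t}\hat U(x)$ with $\hat U\in L^2(\R)$, $\re\lambda\ge0$ and $\lambda\ne0$. Along a regular profile of the general system we define
\begin{equation}\label{ab}
\Omega=\frac w\tau\big(\partial_\rho\tau+\partial_P(\tau C)\big),\qquad a=k+r\Omega,\qquad b=C-a,
\end{equation}
where $\tau$ and $C$ are regarded as functions of $(\rho,P)$. When $a>0$, we also define
\begin{equation}\label{Q}
\begin{split}
Q_{11}&=2a(1-a)+2r(a+\beta^2)-\dot a,\\
Q_{12}&=b(\Omega-2a)+r(b-a),\\
Q_{22}&=2b\Big[1-b-r-\Omega+\frac1N\Big(1-\frac{r^2}a\Big)\Big]-2rC-\dot b,\\
X&=2N\Big(1-\Omega+\frac{r\beta^2}{a}\Big)-\dot N.
\end{split}
\end{equation}
By \eqref{ESG} and \eqref{Kn}, these are explicit functions of $\beta$. For a constant $\ell\ge0$, consider the Hermitian form
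\begin{equation}\label{form}
\begin{split}
\mathcal Q_\ell(h,j)={}&Q_{11}|h|^2+2Q_{12}\re(h\bar j)+Q_{22}|j|^2\\
&+\ell\Big(X|h-j|^2-2\re\big((h-j)\bar j\big)\Big).
\end{split}
\end{equation}

Our first result is a stability criterion.

\begin{theorem}\label{thm1}
Let $\bar U$ be a regular profile of \eqref{sys} along which $a,b>0$. Suppose that there is a constant $\ell\ge0$ such that $\mathcal Q_\ell$ is positive definite at every $x\in\R$. Then the following hold.
\begin{enumerate}
\item The profile $\bar U$ is spectrally stable.
\item There are constants $\varepsilon_0,M>0$ with the following property. If
\[
\varepsilon:=\|U_0-\bar U\|_{L^1\cap H^2}\le\varepsilon_0,
\]
then \eqref{sys} has a global solution with $U(0)=U_0$. Moreover, there is a shift $x_0(t)$ such that for all $t\ge0$ and $2\le q\le\infty$,
\begin{equation}\label{decay}
\begin{split}
&\|U(t)-\bar U(\cdot-x_0(t))\|_{L^q}\le M\varepsilon(1+t)^{-\frac12(1-\frac1q)},\\
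&|x_0(t)|+(1+t)^{\frac12}|x_0'(t)|\le M\varepsilon.
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

For the conformal fluid the criterion can be verified without any restriction on the amplitude.

\begin{theorem}\label{thm2}
Assume \eqref{conf} with $0<\kappa\le\frac23$.
\begin{enumerate}
\item If $\frac43\le\delta\le2$, the conclusions of Theorem \ref{thm1} hold for every causal shock profile. If also $5\kappa+\delta\le4$, they hold for every shock profile.
\item If $\kappa=\delta=\frac23$, there is a shock profile for every $\rho_->0$ and every ratio $\rho_+/\rho_-\in(1,\infty)$. The conclusions of Theorem \ref{thm1} hold for all of them.
\end{enumerate}
\end{theorem}

All the coefficients quoted after \eqref{IS} satisfy $5\kappa+\delta\le4$. By \eqref{rform}, the ratio $\rho_+/\rho_-$ ranges up to $\frac{11}3$ for $\kappa=\frac4{15}$, and up to about $14$ for the holographic value of $\kappa$.

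\begin{remark}
\rm For a general equation of state, consider profiles that shrink to an equilibrium with $0<k<C<1$. Then $r,\dot r,N\to0$. Hence $Q_{22}\to\infty$, $Q_{12}$ stays bounded, and $Q_{11}\to wp''+2k(1-k)$. For weak shocks the criterion with $\ell=0$ therefore holds as soon as $wp''+2k(1-k)>0$, which is the usual genuine nonlinearity condition for the relativistic Euler equations.
\end{remark}

\section{Stability of the shock profiles (Proofs of Theorems \ref{thm1} and \ref{thm2})}\label{sec3}

We first derive a weighted energy identity for the integrated equations. We then show that its dissipation is positive, separately for $\frac43\le\delta\le2$ and for $\kappa=\delta=\frac23$. Finally we pass to the nonlinear problem. In the linearized equations all coefficients are evaluated on a regular profile, and hats denote perturbations.

\subsection{Reformulation of the problem}
Let $(\hat\rho,\hat P,\hat\phi)$ be a smooth complex solution of the linearization of \eqref{sys}. The tensor
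\[
\hat T^{\mu\nu}=\hat\rho\,u^\mu u^\nu+\hat P\,n^\mu n^\nu+w\hat\phi\,(u^\mu n^\nu+n^\mu u^\nu)
\]
is divergence free. It therefore has an antiderivative $A^\mu$, that is,
\begin{equation}\label{anti}
\partial_xA^\mu=-\hat T^{0\mu},\qquad \partial_tA^\mu=\hat T^{1\mu}.
\end{equation}
Equivalently, $DA=w\hat\phi\,u+\hat Pn$ and $\Dp A=-\hat\rho\,u-w\hat\phi\,n$. We decompose $A$ in the rest frame of the fluid as
\[
A=Vu+Wn.
\]
On the profile $\Dp u=\theta n$, $\Dp n=\theta u$ and $D=\beta\Dp$. Hence
\begin{equation}\label{four}
\begin{aligned}
DV+\beta\theta W&=w\hat\phi,&\qquad DW+\beta\theta V&=\hat P,\\
\Dp V+\theta W&=-\hat\rho,&\qquad \Dp W+\theta V&=-w\hat\phi.
\end{aligned}
\end{equation}

Set $\zeta=V/(\beta w)$, which plays the role of a shift in proper time along the flow. By \eqref{prof} and \eqref{four}, the shifted perturbations of $\rho$ and $P$ are
\begin{equation}\label{ef}
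e:=\hat\rho+\zeta D\rho=-\Dp V-\theta\Big(W+\frac V\beta\Big),\qquad f:=\hat P+\zeta DP=DW.
\end{equation}
We split $W$ into a viscous part and an equilibrium part:
\[
J:=\tau(Ce-f),\qquad H:=W-J.
\]

\begin{lemma}\label{lem-sys}
Let $F=\Omega J+r(W-2\beta V)$. Then
\begin{equation}\label{new}
\begin{cases}
DV=-\Dp W-\theta(V+\beta W),\\
DH=ae+\theta F,\\
DJ=be-\theta F-J/\tau.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The first equation follows from \eqref{four}.

Let $\mathcal L$ be the linearization in $(\rho,P)$ of $\tau(DP-CD\rho)+\Pi$, with the vector field $D$ held fixed. The variation of $D$ is $\hat\phi\Dp$, and on the profile $\tau(\Dp P-C\Dp\rho)=-\Pi/\beta$. The linearized relaxation law is therefore
\[
\mathcal L(\hat\rho,\hat P)=\Pi\hat\phi/\beta.
\]
Applying $D$ to the relaxation law of the profile gives $\mathcal L(D\rho,DP)=0$, and so $\mathcal L(\zeta D\rho,\zeta DP)=-\Pi D\zeta$. Since $\beta w=S/\gamma^2$, we have $D\ln(\beta w)=-2\beta^2\theta$, and thus $\beta wD\zeta=DV+2\beta^2\theta V$. With \eqref{four} this yields
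\begin{equation}\label{L1}
\mathcal L(e,f)=\Pi\Big(\frac{\hat\phi}\beta-D\zeta\Big)=r\theta(W-2\beta V).
\end{equation}

On the other hand, by definition,
\[
\begin{split}
\mathcal L(e,f)={}&\tau Df-\tau C\,De+(\tau_\rho e+\tau_Pf)DP\\
&-\big((\tau C)_\rho e+(\tau C)_Pf\big)D\rho+f-ke\\
={}&-DJ+\big(\tau_\rho+(\tau C)_P\big)(e\,DP-f\,D\rho)+f-ke.
\end{split}
\]
By \eqref{prof}, the middle term in the last line equals $\Omega\tau\theta(f-\beta^2e)$. Since $f=Ce-J/\tau$ and $\tau\theta(C-\beta^2)=-r$, this is $-\Omega(re+\theta J)$. Using $f=DW$, we arrive at
\[
\mathcal L(e,f)=DH-ae-\theta\Omega J.
\]
Comparison with \eqref{L1} gives the second equation of \eqref{new}. Subtracting it from $DW=Ce-J/\tau$ gives the third.
\end{proof}

In view of \eqref{ef}, \eqref{new} is a closed first-order system for $(V,H,J)$. We now symmetrize it. Assume that $a,b>0$, fix $\ell\ge0$, and define $(h,j)$ by
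\begin{equation}\label{hj}
\begin{pmatrix}H\\ J\end{pmatrix}=\mathsf G\begin{pmatrix}h\\ j\end{pmatrix},\qquad
\mathsf G=\begin{pmatrix}a+\ell N&-\ell N\\ -\ell N&b+\ell N\end{pmatrix}.
\end{equation}
Then $W=ah+bj$. At the end states $a=k$ and $b=C-k$, so $\mathsf G$ is bounded and uniformly positive definite. Put
\[
\mathcal E=|V|^2+a|h|^2+b|j|^2+\ell N|h-j|^2,\qquad \mathcal F=2\re(V\overline W).
\]
Since $a+b=C\le1$, the Cauchy--Schwarz inequality gives $|W|^2\le a|h|^2+b|j|^2$. Hence
\begin{equation}\label{dom}
|\mathcal F|\le\mathcal E.
\end{equation}
Our weight is
\[
m(x)=\exp\int_0^x\frac{(1+s)\theta}{\gamma\beta}\,dy,\qquad s=\frac{2r\beta^2}{a}>0.
\]
It satisfies $Dm=(1+s)\theta m$. It is bounded above and away from zero, because $\theta$ is integrable.

\begin{lemma}\label{lem-energy}
Every solution of \eqref{new} satisfies
\begin{equation}\label{energy}
\begin{split}
&\partial_t\big[m\gamma(\mathcal E+\beta\mathcal F)\big]+\partial_x\big[m\gamma(\beta\mathcal E+\mathcal F)\big]\\
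&\qquad=-m|\theta|\Big(s\Big|V+\frac C\beta j\Big|^2+\mathcal Q_\ell(h,j)\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The coefficients are real, so it suffices to treat real solutions. We have $\partial_\mu u^\mu=\theta$ and $\partial_\mu n^\mu=\beta\theta$. The left side of \eqref{energy} is therefore
\begin{equation}\label{div}
\begin{split}
&\partial_\mu\big[m(\mathcal Eu^\mu+\mathcal Fn^\mu)\big]\\
&\qquad=m\Big[D\mathcal E+\Dp\mathcal F+(2+s)\theta\mathcal E+\Big(\beta+\frac{1+s}\beta\Big)\theta\mathcal F\Big].
\end{split}
\end{equation}
Let $z=h-j$. Since $\mathcal E=V^2+(H,J)\,\mathsf G^{-1}(H,J)^T$,
\[
D\mathcal E=2VDV+2hDH+2jDJ-\theta\big(\dot ah^2+\dot bj^2+\ell\dot Nz^2\big).
\]
By \eqref{new} and $-1/\tau=\theta/N$,
\[
hDH+jDJ=We+\theta zF+\theta jJ/N.
\]
We insert the first equation of \eqref{new} and the formula \eqref{ef} for $e$. The derivatives of $V$ and $W$ then cancel against $\Dp\mathcal F$, and
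\[
\begin{split}
\frac{D\mathcal E+\Dp\mathcal F}{\theta}={}&-2V^2-2W^2-\Big(\beta+\frac1\beta\Big)\mathcal F+2zF+\frac{2jJ}N\\
&-\dot ah^2-\dot bj^2-\ell\dot Nz^2.
\end{split}
\]
Since $J=bj-\ell Nz$, the expression \eqref{div} equals $m\theta$ times
\[
\begin{split}
&sV^2+2V\Big(\frac{sW}\beta-2r\beta z\Big)\\
&+(2+s)(ah^2+bj^2)-2W^2+2z(\Omega bj+rW)+\frac{2b}Nj^2-\dot ah^2-\dot bj^2\\
&+\ell\Big(\big[(2+s-2\Omega)N-\dot N\big]z^2-2zj\Big).
\end{split}
\]
The third line is $\ell(Xz^2-2zj)$. Our choice of $s$ removes $h$ from the first line, because $sW/\beta-2r\beta z=sCj/\beta$. That line thus equals
\[
s\Big(V+\frac C\beta j\Big)^2-\frac{2rC^2}{a}j^2.
\]
In the second line the coefficients of $h^2$ and $2hj$ are $Q_{11}$ and $Q_{12}$. The remaining multiples of $j^2$ in the first two lines have the total coefficient
\[
2b\Big(1-b-r-\Omega+\frac1N\Big)-\dot b-\frac{2r}a\big(C^2-\beta^2b\big).
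\]
This is $Q_{22}$, since $C^2-\beta^2b=aC+b(C-\beta^2)=aC+br/N$. As $\theta<0$, we obtain \eqref{energy}.
\end{proof}

It remains to examine the sign of $\mathcal Q_\ell$ in the conformal case. There $w(1-r)=\frac43\rho$ and $w\,\partial_Pr=1-r$, so \eqref{ab} becomes
\begin{equation}\label{abconf}
\begin{split}
&\Omega=\alpha(1-r)-\frac1{3(1-r)},\qquad a=\frac13+r\Omega,\\
&b=\kappa+\alpha r^2+\frac r{3(1-r)}.
\end{split}
\end{equation}

\subsection{Case $\frac43\le\delta\le2$}
In this case we can take $\ell=0$.

\begin{proposition}\label{propA}
Assume \eqref{conf} with $\frac43\le\delta\le2$. Along every causal profile, $a,b>0$ and $\mathcal Q_0$ is positive definite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-prof}, $0<r<\frac16$.

\emph{Step 1: the coefficients.} We have $\alpha(1-r)=\delta+\frac13-C\in[\frac23,\frac73-C]$ and $\frac1{3(1-r)}\in[\frac13,\frac25]$. With \eqref{abconf} and $a+b\le1$, this gives
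\begin{equation}\label{A1}
\frac4{15}\le\Omega\le2-C,\qquad \frac13\le a\le\frac23,\qquad \kappa\le b\le\frac23.
\end{equation}
The derivatives of $a$ and $b$ with respect to $r$ are
\[
a_r=\alpha(1-2r)-\frac1{3(1-r)^2},\qquad b_r=2\alpha r+\frac1{3(1-r)^2}.
\]
Since $\alpha(1-2r)\ge\frac23\cdot\frac45>\frac{12}{25}$ and $\alpha\le2-\kappa$, they satisfy
\begin{equation}\label{A2}
0<a_r\le\frac53-\kappa,\qquad 0<b_r\le\frac65.
\end{equation}

\emph{Step 2: the entries.} From \eqref{A1} we get at once
\begin{equation}\label{A3}
Q_{11}\ge\frac49-a_r\dot r.
\end{equation}
Next, $\Omega-2a\le2-b-3a\le1-b$, so $Q_{12}\le\frac14+\frac1{18}$. Also
\[
\Omega-2a=(1-2r)\Omega-\frac23\ge-\frac12,\qquad b-a\ge2b-1,
\]
so $Q_{12}\ge-\frac b2-\frac16\max\{1-2b,0\}\ge-\frac13$. Hence
\begin{equation}\label{A4}
Q_{12}^2\le\frac19.
\end{equation}
To estimate $Q_{22}$ we use $1/N=\Lambda+\alpha$, $\alpha\ge\frac23$ and $1-r^2/a\ge1-3r^2\ge\frac{11}{12}$. The square bracket in \eqref{Q} is then at least
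\[
\begin{split}
&1-b-r+\frac1{3(1-r)}+\alpha r(1-3r)+\frac{11}{12}\Lambda\\
&\qquad\ge\frac43-b-\frac r3+\frac{11}{12}\Lambda\ge\frac{11}{18}+\frac{11}{12}\Lambda.
\end{split}
\]
Since $b\ge\kappa$ and $2rC\le\frac13$, it follows that
\begin{equation}\label{A5}
Q_{22}\ge\frac{11}9\kappa+\frac{11}6\kappa\Lambda-\frac13-b_r\dot r.
\end{equation}

\emph{Step 3: points where $\dot r\le0$.} Here $Q_{11}\ge\frac49$. By \eqref{b2},
\[
\frac32\kappa\Lambda\ge(1+3\kappa)\Big(\frac23-\kappa\Big)\ge\frac23-\kappa.
\]
Thus \eqref{A5} gives $Q_{22}\ge\frac{22}{27}-\frac13=\frac{13}{27}$, and $Q_{11}Q_{22}\ge\frac{52}{243}>\frac19$.

\emph{Step 4: points where $\dot r>0$.} As $r<\frac16$, \eqref{b1} gives $\kappa^2/r\ge2C_0$, and hence $\kappa/r\ge2C_0/\kappa\ge3$. By \eqref{rdot}, $\beta^2=\frac13+(\frac43r-\dot r)/(1-r)$. Therefore
\[
\kappa\Lambda\ge\frac{\kappa^2}r-\frac85\kappa+\frac\kappa r\,\dot r\ge\frac23+3\dot r.
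\]
Since $\dot r\le\kappa$, we deduce from \eqref{A2}, \eqref{A3} and \eqref{A5} that
\[
Q_{11}\ge\frac49-\Big(\frac53-\dot r\Big)\dot r,\qquad Q_{22}\ge\frac89+5\dot r.
\]
Recall that $\dot r\le\frac14$. If $\dot r\le\frac18$, then $Q_{11}\ge\frac14$ and $Q_{22}\ge\frac89$. If $\frac18\le\dot r\le\frac14$, then $Q_{11}\ge\frac{13}{144}$ and $Q_{22}\ge\frac32$.

At every point we have thus found $Q_{11}>0$ and $Q_{11}Q_{22}>\frac19$. By \eqref{A4}, $\mathcal Q_0$ is positive definite.
\end{proof}

\subsection{Case $\kappa=\delta=\frac23$}
Now $N=r/(1-\beta^2)$ becomes arbitrarily large inside strong shocks, and $\mathcal Q_0$ is no longer positive. This is the reason for the term $\ell N$ in \eqref{hj}.

\begin{proposition}\label{propB}
Assume \eqref{conf} with $\kappa=\delta=\frac23$. Along every profile, $a,b>0$ and $\mathcal Q_{1/2}$ is positive definite.
\end{proposition}

\begin{proof}
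Here $C=1$, $\alpha=0$ and $0<r<\frac13$. Set $\omega=\frac1{3(1-r)}\in(\frac13,\frac12)$. Then \eqref{abconf} reads
\[
\Omega=-\omega,\qquad a=\frac23-\omega\in\Big(\frac16,\frac13\Big),\qquad b=\frac13+\omega=\frac23+r\omega.
\]
In particular $\dot a=-3\omega^2\dot r$. By \eqref{rdot} and \eqref{b1}, $-\frac23(1-3r)\le\dot r\le\frac14$. Moreover, $\omega b$ is increasing and convex in $r$. Hence
\begin{equation}\label{B1}
-\frac3{16}\le\dot a\le\frac{2(1-3r)}{9(1-r)^2},\qquad \frac29\le\omega b\le\frac29+\frac7{12}r.
\end{equation}
The upper bound for $\dot a$ decreases in $r$. It equals $\frac29$ at $r=0$ and $\frac4{25}$ at $r=\frac16$.

In the variables $z=h-j$ and $j$ we have
\[
\mathcal Q_{1/2}=R_{11}|z|^2+2R_{12}\re(z\bar j)+R_{22}|j|^2,
\]
where $R_{11}=Q_{11}+\frac12X$ and, because $a+b=1$,
\[
\begin{split}
R_{12}&=Q_{11}+Q_{12}-\frac12=r(1+2\beta^2)-\frac12-\omega b-\dot a,\\
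R_{22}&=Q_{11}+2Q_{12}+Q_{22}=\frac2N(b-\xi),\qquad \xi:=\frac{r^2}a.
\end{split}
\]
By \eqref{B1},
\begin{equation}\label{B2}
-\frac{13}{18}-\dot a+\Big(\frac5{12}+2\beta^2\Big)r\le R_{12}<\frac12.
\end{equation}
By \eqref{Kn}, $\dot N=\dot r/(1-\beta^2)+2\beta^2N$. Together with \eqref{rdot} this gives
\[
(1-\beta^2)(2N-\dot N)=\Big(\beta^2-\frac13\Big)(1-3r).
\]
Consequently $R_{11}R_{22}=2(b-\xi)Y/r$, where
\[
Y:=(1-\beta^2)R_{11}=(1-\beta^2)Q_{11}+\frac12\Big(\beta^2-\frac13\Big)(1-3r)+r\omega+\beta^2\xi.
\]
We shall also use $Q_{11}\ge2ab-\dot a$.

\emph{Points where $r\le\frac16$.} Here $a\ge\frac4{15}$. Thus $2ab\ge\frac{88}{225}$ and $b-\xi\ge\frac23-\frac5{48}>\frac12$. If $\beta^2\ge\frac13$, then $Q_{11}\ge\frac{88}{225}-\frac29>\frac16$, and
\[
Y\ge\frac16(1-\beta^2)+\frac14\Big(\beta^2-\frac13\Big)+\frac r3\ge\frac19+\frac r3\ge r.
\]
If $\beta^2<\frac13$, then $\dot r>0$. So $\dot a<0$ and $Q_{11}\ge\frac13$, and
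\[
Y\ge\frac13(1-\beta^2)-\frac12\Big(\frac13-\beta^2\Big)\ge\frac16\ge r.
\]
In both cases $R_{11}>0$ and $R_{11}R_{22}>1$. On the other hand, $|R_{12}|<1$ by \eqref{B2}.

\emph{Points where $r\ge\frac16$.} By \eqref{b1}, $\beta\ge(\frac13+r)/(1-r)\ge\frac35$. Since $(\frac13+r)^2\ge\frac43r$, we also have $\beta^2\ge\frac{48}{25}r$. Now $Q_{11}\ge\frac5{18}-\frac4{25}>0$ and $\beta^2>\frac13$, so
\[
\frac Yr\ge\frac25+\frac{48}{25}\xi.
\]
Furthermore $\xi\le\frac23$. The inequality $4a\omega\ge\frac13>r$ gives $\xi\le4r\omega$, that is, $b\ge\frac23+\frac14\xi$. By concavity in $\xi\in[0,\frac23]$,
\[
R_{11}R_{22}\ge2\Big(\frac23-\frac34\xi\Big)\Big(\frac25+\frac{48}{25}\xi\Big)\ge\min\Big\{\frac8{15},\frac{14}{25}\Big\}>\frac12.
\]
Finally, \eqref{B2} gives
\[
\frac12>R_{12}\ge-\frac{13}{18}-\frac4{25}+\frac16\Big(\frac5{12}+\frac{18}{25}\Big)>-\frac7{10}.
\]
Hence $R_{12}^2<\frac12<R_{11}R_{22}$. Since $R_{11}>0$, the proof is complete.
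\end{proof}

\subsection{Proof of main results}
The passage from spectral to nonlinear stability rests on the main theorem of \cite{MZ05}, which builds on \cite{MZ02}. We state the special case that we need.

\begin{lemma}[Mascia--Zumbrun]\label{lem-MZ}
Consider a relaxation system
\[
y_t+f_1(y,v)_x=0,\qquad v_t+f_2(y,v)_x=\Phi(y,v),\qquad y\in\R^2,\ v\in\R,
\]
and a smooth stationary profile that joins two zeros $(y_\pm,v_\pm)$ of $\Phi$. Let $f_1$, $f_2$ and $\Phi$ be smooth near the closure of the orbit. Denote by $\mathsf A$ and $\mathsf B$ the Jacobians of $(f_1,f_2)$ and $(0,\Phi)$. Assume the following.
\begin{enumerate}
\item[(H1)] The eigenvalues of $\mathsf A$ are real, simple and nonzero. There is a smooth symmetric positive definite matrix $\mathsf A^0$ such that $\mathsf A^0\mathsf A$ is symmetric.
\item[(H2)] At the end states, $\Phi_v<0$, the matrix $\mathsf A^0\mathsf B$ is symmetric and negative semidefinite, and no eigenvector of $\mathsf A$ lies in $\ker\mathsf B$.
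\item[(H3)] The equilibrium system, obtained by solving $\Phi=0$ for $v$, has real, simple, nonzero characteristic speeds at $y_\pm$, and $(y_-,y_+)$ is a Lax shock of this system.
\item[(H4)] The profile is a transversal connection. The jump $y_+-y_-$ and the outgoing eigenvector of the equilibrium system are linearly independent.
\item[(H5)] The linearized operator has no $L^2$ eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$.
\end{enumerate}
Then every sufficiently small perturbation of the profile in $L^1\cap H^2$ gives a global solution, and $(y,v)$ satisfies estimates of the form \eqref{decay}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
The characteristic speeds of \eqref{sys} are
\begin{equation}\label{speeds}
\frac{\beta-\sqrt C}{1-\beta\sqrt C}<0<\beta<\frac{\beta+\sqrt C}{1+\beta\sqrt C}.
\end{equation}

(1) Let $e^{\lambda t}\hat U(x)$ solve the linearized system, with $\hat U\in L^2$, $\re\lambda\ge0$ and $\lambda\ne0$. By \eqref{speeds}, $\hat U$ solves a linear system of ordinary differential equations whose coefficients are bounded together with all their derivatives. Hence $\hat U\in H^i(\R)$ for every $i$.

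The vector $A^\mu=\hat T^{1\mu}/\lambda$ satisfies \eqref{anti}. With this choice, $V$, $h$ and $j$ are products of $e^{\lambda t}$ with functions in $H^1(\R)$. The coefficients on the right side of \eqref{energy} are bounded, because $|\theta|/N=1/\tau$. Integrating \eqref{energy} over $\R$, we get
\[
2\re\lambda\int_\R m\gamma(\mathcal E+\beta\mathcal F)\,dx+\int_\R m|\theta|\Big(s\Big|V+\frac C\beta j\Big|^2+\mathcal Q_\ell(h,j)\Big)dx=0.
\]
The first term is nonnegative by \eqref{dom}. Since $\theta\neq0$, $s>0$ and $\mathcal Q_\ell$ is positive definite, it follows that $h=j=V=0$. Thus $A=0$, and $\hat U=0$ by \eqref{four}.

(2) We first write \eqref{sys} as a system of balance laws. The profile projects to a compact arc $\Gamma$ in the $(\rho,P)$ plane, which we extend slightly by means of \eqref{ESG}. Its slope is $dP/d\rho=\beta^2\ne C$. The method of characteristics therefore gives a smooth solution $\chi(\rho,P)$ near $\Gamma$ of
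\[
w(\chi_\rho+C\chi_P)=\chi,\qquad \chi|_\Gamma=1.
\]
On $\Gamma$ we have $\chi_\rho+\beta^2\chi_P=0$, so $w(C-\beta^2)\chi_P=1$ and $\chi_P>0$. For $C^1$ solutions near the profile, \eqref{sys} is then equivalent to
\[
E_t+S_x=0,\qquad S_t+G_x=0,\qquad (\gamma\chi)_t+(\gamma\beta\chi)_x=-\chi_P\Pi/\tau.
\]

We take $y=(E,S)$ and $v=\gamma\chi$. The map $U\mapsto(E,S,G)$ is a local diffeomorphism, and at fixed $(E,S)$,
\[
\partial_G\rho=\gamma^2\beta^2,\qquad \partial_GP=\gamma^2,\qquad w\,\partial_G\phi=-\gamma^2\beta.
\]
Hence
\[
\partial_Gv=\gamma^3(1-\beta^2C)\chi_P>0,\qquad \partial_G\Pi=\gamma^2(1-k\beta^2)>0.
\]
By \eqref{ESG}, $E$ is strictly monotone along the profile. So $(y,v)$ is a smooth system of coordinates near the closure of the orbit, and $\Phi_v<0$ at the end states.

We now check the other hypotheses of Lemma \ref{lem-MZ}. Those that concern $\mathsf A^0$, $\mathsf A$ and $\mathsf B$ are invariant under changes of the unknowns. In the unknowns $(\rho,\Pi,\phi)$, system \eqref{sys} takes the symmetric form
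\[
\begin{split}
&\frac kwD\rho+k\Dp\phi=0,\qquad \frac{D\Pi}{(C-k)w}+\Dp\phi=-\frac{\Pi}{(C-k)w\tau},\\
&wD\phi+k\Dp\rho+\Dp\Pi=0.
\end{split}
\]
The coefficient matrix of $\partial_t$ is positive definite because $\beta^2C<1$. Together with \eqref{speeds}, this proves (H1).

At an equilibrium the Jacobian of the right side is diagonal and negative semidefinite, with kernel $\{\hat\Pi=0\}$. Suppose that a characteristic vector lies in this kernel. Let $(\nu_1,\nu_2)\ne(0,0)$ be the corresponding values of the symbols of $D$ and $\Dp$. Then
\[
\nu_2\hat\phi=0,\qquad \nu_1\hat\rho=0,\qquad w\nu_1\hat\phi+k\nu_2\hat\rho=0,
\]
which forces $\hat\rho=\hat\phi=0$. This proves (H2).

The equilibrium system consists of the relativistic Euler equations, whose speeds are $(\beta\pm\sqrt k)/(1\pm\beta\sqrt k)$. Both are positive upstream, and they have opposite signs downstream. This is (H3).

The profile joins a nondegenerate repeller to a nondegenerate attractor of the scalar equation \eqref{ode}, so it is transversal. The jump is $(E_+-E_-,0)\ne0$. Since $E_t+S_x=0$, the outgoing eigenvector is $(1,c_+)$, where $c_+>0$ is the positive downstream speed. These two vectors are independent, which gives (H4).

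Finally, (H5) is part (1). Lemma \ref{lem-MZ} thus applies. Its estimates carry over from $(y,v)$ to $U$, because the change of unknowns is a smooth diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In both cases $\delta\ge\kappa$, so causal profiles are regular by Proposition \ref{prop1}.

Let $\frac43\le\delta\le2$. By Proposition \ref{propA}, Theorem \ref{thm1} applies with $\ell=0$ to every causal profile. If $5\kappa+\delta\le4$, every profile is causal by Lemma \ref{lem-prof}.

Let $\kappa=\delta=\frac23$, so that $C\equiv1$. Proposition \ref{prop1} gives a causal profile for every $\beta_-\in(\frac1{\sqrt3},1)$. By \eqref{rform}, the ratio $\rho_+/\rho_-$ then takes every value in $(1,\infty)$. By Proposition \ref{propB}, Theorem \ref{thm1} applies with $\ell=\frac12$.
\end{proof}

\end{document}
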